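\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ex}{\mathbb E}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\range}[2]{[#1\,..\,#2)}
\newcommand{\Close}{\textsc{Close}}
\newcommand{\Far}{\textsc{Far}}
\newcommand{\Est}{\textsc{Estimate}}

\title{Tight Trade-Offs for Sublinear-Time Edit Distance\\in the Low Distance Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
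\maketitle

\begin{abstract}
The $(k,K)$-gap edit distance problem asks whether two strings of length $n$, given by oracle access, have edit distance at most $k$ or at least $K$. The same question for Hamming distance takes time $\Theta(n/K)$. Bringmann, Cassis, Fischer and Nakos (STOC~'22) showed that for small $K$, edit distance costs only a subpolynomial factor more, provided that the gap $g=K/k$ is superpolylogarithmic.

We determine this overhead. For every gap above a fixed power of $\log K$ we give an algorithm with running time
\[
  \frac nK\cdot(\log g)^{O(\log_g K)}+O(kK^{1+\eps}).
\]
For polylogarithmic gaps this improves the known $n/k^{1-\eps}$ term to $n/k^{1-o(1)}$. We then prove that $(n/K)\cdot(\log g)^{\Omega(\log_g K)}$ queries are necessary, even for adaptive algorithms on binary strings, when $n\ge K^3$ and $2^{(\log\log k)^{1+\eps}}\le g\le k^{c_0}$ for a constant $c_0>0$. For smaller gaps the lower bound persists in a weaker form, and for the polylogarithmic gaps covered by our algorithm the exponents of the two bounds differ by a factor $O(\log\log\log k)$.

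As a consequence, the smallest gap that can be solved in time $O(n/k+\poly(k))$ is $2^{\Theta(\sqrt{\log k\log\log k})}$. This answers a question of Bringmann et al.\ and separates edit distance from Hamming distance in the low distance regime.
\end{abstract}

\section{Introduction}
The \emph{edit distance} $\ED(X,Y)$ counts the insertions, deletions and substitutions needed to turn a string $X$ into a string $Y$. Dynamic programming computes it in quadratic time, and the Strong Exponential Time Hypothesis rules out a polynomial speed-up~\cite{BI15}. Approximation is much cheaper. Almost-linear time suffices for a polylogarithmic factor~\cite{AKO10}, for a constant factor~\cite{AN20} and, by a recent preprint, for a factor $1+\eps$~\cite{OAI26a}.

Below linear time one studies the \emph{$(k,K)$-gap problem}: report \Close{} if $\ED(X,Y)\le k$ and \Far{} if $\ED(X,Y)\ge K$. We call $g=K/k$ the \emph{gap}. The problem was introduced by Batu et al.~\cite{BEK03}, and the algorithms of~\cite{GKS19,KS20} solve the $(k,k^2)$-gap problem in time about $n/k+\poly(k)$. Bringmann, Cassis, Fischer and Nakos~\cite{BCFN22a} asked for the smallest gap that is solvable within such a budget. Their main theorem achieves gap $\Theta(B\log_Bk)$, for any $2\le B\le k$, in time
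\begin{equation}\label{eq:bcfn}
  \frac nk\cdot(\log k)^{O(\log_Bk)}+\Ot(k^4\poly(B)).
\end{equation}
Bringmann, Cassis, Fischer and Kociumaka~\cite{BCFK24} later reduced the additive term. They obtain gap $2^{O(\sqrt{\log k\log\log k})}$ in time $O(n/k+k^{2+o(1)})$, and gap $(\log k)^{O(1/\eps)}$ in time $O(n/k^{1-\eps}+k^{2+\eps})$.

In the low distance regime, where $K$ is at most a small power of $n$, only the first term of~\eqref{eq:bcfn} matters. Its overhead is inherited from Andoni, Krauthgamer and Onak~\cite{AKO10}, and it is polynomial in $k$ when the gap is polylogarithmic. For non-adaptive algorithms there is a lower bound of $\Omega(n\sqrt k/K)$~\cite{GKKS22}, but for adaptive algorithms the best published bound in this regime is the $\Omega(n/K)$ that holds already for Hamming distance. How much overhead is really needed?

\paragraph{Our Contribution}
We lower the overhead, and we show that for most gaps it cannot be lowered further.

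\begin{theorem}[Main Theorem]\label{thm:upper}
For every fixed $\eps>0$ there is a constant $c$ such that, whenever $g=K/k\ge\log^cK$, the $(k,K)$-gap edit distance problem can be solved in time
\[
  \frac nK\cdot(\log g)^{O(\log_gK)}+O(kK^{1+\eps}).
\]
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
There is a constant $c_0>0$ such that the following holds for all sufficiently large $k$, all $1<g=K/k\le k^{c_0}$ and all $n\ge K^3$. Every adaptive randomized algorithm for the $(k,K)$-gap edit distance problem on binary strings of length $n$ makes
\begin{enumerate}
\item[(a)] at least $\Omega(n/K)\cdot2^{\Omega(\log k/\log(g\log k))}$ queries, and
\item[(b)] at least $\Omega(n/K)\cdot(\log g)^{\Omega(\log_gk)}$ queries if $\log g\ge(\log\log k)^{1+\eps}$ for a fixed $\eps>0$.
\end{enumerate}
\end{theorem}

Constants in exponents may depend on $\eps$. Theorem~\ref{thm:upper} replaces the base $\log k$ in~\eqref{eq:bcfn} by $\log g$, which is a gain whenever $\log g=(\log k)^{o(1)}$. For larger gaps, Theorem~\ref{thm:lower} shows that the exponent of the known overhead was already optimal up to a constant.

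\begin{corollary}[Tight Trade-Off]\label{cor:tight}
For $2^{(\log\log k)^{1+\eps}}\le g\le k^{c_0}$ and $n\ge K^{3+\eps}$, both the time and the query complexity of $(k,K)$-gap edit distance are $(n/K)\cdot(\log g)^{\Theta(\log_gk)}$.
\end{corollary}

\begin{corollary}[Smallest Gap]\label{cor:smallest}
The smallest gap that can be solved in time $O(n/k+\poly(k))$ is $2^{\Theta(\sqrt{\log k\log\log k})}$.
\end{corollary}

\begin{corollary}[Polylogarithmic Gap]\label{cor:polylog}
For every fixed $\eps>0$, some polylogarithmic gap can be solved in time $n/k^{1-O(\log\log\log k/\log\log k)}+O(k^{2+\eps})$. Every gap that is at most polylogarithmic requires $n/k^{1-\Omega(1/\log\log k)}$ queries when $n\ge K^3$.
\end{corollary}

The algorithmic half of Corollary~\ref{cor:smallest} was known~\cite{BCFK24}; the new part is that it is optimal.

\paragraph{Edit Distance versus Hamming Distance}
For small $k$, the two distances were shown in~\cite{BCFN22a} to have the same complexity up to factors $k^{o(1)}$. We show that such factors are unavoidable. Hamming distance admits gap $2$ in time $O(n/k)$, whereas edit distance admits no polylogarithmic gap in time $\Ot(n/k+\poly(k))$.

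\paragraph{Our Techniques}
The algorithm evaluates a variant of the tree distance of~\cite{AKO10}. We replace precision sampling by the multilevel Monte Carlo method~\cite{Hei01,Gil08}, which has been applied to nested expectations before~\cite{SW23}. The resulting overhead per tree level is polylogarithmic in the degree of the tree, an improvement that was proposed as a goal in~\cite{AKO10}. We borrow the rounding of shifts from~\cite{BCFN22b,KMS23} and the use of block periodicity from~\cite{BCFN22a}. The recursive splitting at breaks in Section~\ref{sec:assemble} is due to~\cite{BCFK24}; we redo it with constant depth so that it costs only polylogarithmic factors.

The lower bound hides a shift by recursive secret sharing. Its two gadgets adapt Shamir's scheme~\cite{Sha79} and Chinese remainder sharing and codes~\cite{AB83,GRS00}.

\paragraph{Comparison to Andoni, Krauthgamer and Onak~\cite{AKO10}}
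The closest earlier lower bound is theirs. For $K=\Theta(n)$, and with one string known for free, they prove that $2^{\Omega(\log n/\log(g\log n))}$ queries are needed, and that $\Omega(\log^{\lfloor t\rfloor}n)$ are needed for $g=n^{1/t}$ and non-integer $t$. We follow their plan of composing a shift-hiding gadget with itself. Their gadget uses random strings. In our regime every piece of the instance must match at many shifts, and thus be periodic, so our gadgets have to be arithmetic. Recursive constructions on finite circles, related in spirit, have recently given $\ell_1$-distortion lower bounds at the scale of Corollary~\ref{cor:smallest}~\cite{OAI26b}; we use none of those results.

\paragraph{What Remains Open}
Our bounds are not tight for all gaps. For $\log^cK\le g<2^{(\log\log k)^{1+\eps}}$ their exponents differ by a factor $O(\log\log\log k)$, and for $g<\log^cK$ we only prove the lower bound. We also do not claim that the additive term is optimal.

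\paragraph{Outline}
Section~\ref{sec:prelim} collects notation and known tools. Section~\ref{sec:overview} presents the main definitions and ideas. The proofs follow in Section~\ref{sec:alg} for the algorithm and in Section~\ref{sec:lb} for the lower bound.

\section{Preliminaries}\label{sec:prelim}
We write $\range ij=\{i,\dots,j-1\}$, and logarithms are binary. Algorithms run on a word RAM and may err with probability $1/3$. A \emph{dyadic interval} is a real interval $J=[ir,(i+1)r)$, where $i\in\Int$ and $|J|=r$ is a power of two, possibly smaller than $1$.

\paragraph{Strings}
A string is \emph{$p$-periodic} if it has a period of length at most $p$. The \emph{block periodicity} $\BP_p(X)$ is the least number of $p$-periodic strings whose concatenation is $X$. A multiple $i$ of $p$ is a \emph{$p$-break} of $X$ if $i+3p\le|X|$ and $X\range i{i+3p}$ is not $p$-periodic.

\begin{lemma}[Breaks~\cite{BCFK24}]\label{lem:breaks}
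If $p\ge2$ and $X$ has $\beta$ many $p$-breaks, then $\BP_p(X)\le\beta+3$.
\end{lemma}

\paragraph{Hamming and Edit Distance}
We write $\HD$ for Hamming distance. Edit distance is subadditive under concatenation, and it does not increase if we remove the first (or the last) character of both strings. Moving a window of a string by one position changes it by at most two edits. An \emph{alignment} is a path through the dynamic programming grid, and its \emph{shift} at the grid point $(i,j)$ is $j-i$. The shift changes by at most one per edit. For strings of equal length, an optimal alignment has shifts of absolute value at most $\ED(X,Y)/2$.

\paragraph{Known Algorithms}
We use the following tools. Below, $\zeta$ is an error probability.
\begin{itemize}
\item Shortest periods and exact pattern matching take linear time~\cite{KMP77}, and $\min(\ED(X,Y),K)$ can be computed in time $O(n+K^2)$~\cite{LV88}.
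\item The \emph{Equality Test} with tolerance $r$ compares two strings of length $n$ at $\lceil(n/r)\ln(1/\zeta)\rceil$ random positions. If their Hamming distance is at least $r$, it finds a mismatch with probability at least $1-\zeta$.
\item The \emph{Periodicity Test}~\cite{BCFN22a} with tolerance $r$ takes time $O((n/r)\log(1/\zeta)+p)$ on a string $Z$ of length $n$. With probability $1-\zeta$, it either correctly reports that $Z$ is not $p$-periodic, or it returns a string $P$ of length at most $p$ whose repetition differs from $Z$ in at most $r$ positions.
\item For integers $2\le b\le n$, the dynamic algorithm of Kociumaka, Mukherjee and Saha~\cite{KMS23} maintains two strings of length at most $n$ under character edits, in amortized expected time $b^2(\log n)^{O(\log_bn)}$ per edit. After each edit it reports an $O(b\log_bn)$-approximation of their edit distance, which is correct with probability at least $1-1/n$.
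\end{itemize}

\section{Overview}\label{sec:overview}

\subsection{Our Algorithm}\label{sec:overview:alg}
The following conventions hold here and in Section~\ref{sec:alg}. We fix a constant $\delta\in(0,1)$, a sufficiently large integer $N$ that bounds all thresholds $K$, and a power of two $B$ with $\log N\le B\le N^\delta$. The notation $\Ot$ hides powers of $\log N$, and all constants may depend on $\delta$.

The algorithms of~\cite{AKO10,BCFN22a} work on a $B$-ary tree of depth $d$ and lose a factor $\poly(\log N)$ on each level, for two reasons. First, a node minimizes over $\poly(N)$ shifts, so its estimates must survive a large union bound. Second, multiplicative errors compound, so every level has to be accurate to within $1+1/d$. Our first two ingredients remove these two losses.

\paragraph{First Ingredient: A Sparse Tree Distance}
Let $R\le4N$ be a power of two, and let $S=\range{-R}R$ be the set of shifts. We use a tree of depth $d=O(\log_BN)$ in which all nodes on a level have the same degree, a power of two that is at most $B$. Each leaf stands for a block of $\ell\ge RB$ positions, and $n_v$ is the number of positions below a node $v$. For a dyadic interval $J=[ir,(i+1)r)$, let
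\[
  J^+=[(i-1)r,(i+2)r)\cap S,\qquad G(J)=\{s\in J^+: s\text{ is a multiple of }r/(4B)\}.
\]
The \emph{grid} $G(J)$ has at most $12B$ points. Let $\Lambda=\Ot(1)$ be a power of two with $\Lambda\ge64$. A function $A$ on $S$ is \emph{regular} if $|A(s)-A(s')|\le\Lambda|J|$ whenever $s,s'$ lie in a common dyadic interval~$J$.

\begin{definition}[Sparse Tree Distance]\label{def:td}
Suppose that each leaf $v$ carries a regular function $A_v:S\to[0,2\ell]$. For an internal node $v$, let $D_v=\sum_wA_w$ be the sum over its children, and let
\[
  A_v(s)=\min\Big\{D_v(s),\ \min_{I\ni s}\Big(4|I|+\min_{G(I)}D_v\Big)\Big\}.
\]
Here and below, $I$ ranges over the dyadic intervals with $1\le|I|\le2R$.
\end{definition}

Thus a node chooses among only $O(B\log N)=\poly(B)$ shifts. A long move lands on a coarse grid, and the descendants correct the rounding error. To treat all shifts in a dyadic interval $J$ at once, we set, for any function $D$ on $S$,
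\[
  \Phi_J(D)=\min\Big\{\min_{J^+}D,\ \min_{I\supseteq J}\Big(4|I|+\min_{G(I)}D\Big)\Big\}.
\]

\paragraph{Second Ingredient: Multilevel Sampling}
We do not allow any multiplicative loss. Instead, every estimate will be as accurate as a count that is obtained by sampling at rate $1/t$.

\begin{definition}[Estimate]
For a power of two $t$, called the \emph{tolerance}, let $r(t)=\min(R,t/(4\Lambda))$. A random function $\widehat A$ on $S$ is a \emph{$t$-estimate} of $A_v$ if it is constant on dyadic intervals of length $r(t)$ and
\[
  \Ex\big(\widehat A(s)-A_v(s)\big)^2\le t\cdot A_v(s)\qquad\text{for all }s\in S.
\]
\end{definition}

Adding up estimates for all children is not enough, because their biases accumulate. Algorithm~\ref{alg:est} therefore corrects the sum by telescoping over finer and finer tolerances, where each finer correction is sampled from half as many children. Its parameters are the least power of two $F\ge1024\log B$ and an odd number $\mu=\Theta(\log B)$ of repetitions.

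\begin{algorithm}[t]
\caption{$\Est(v,t)$. All recursive calls use fresh randomness.}\label{alg:est}
\begin{algorithmic}[1]
\If{$t\ge2n_v$} \Return the zero function\label{line:trivial}\EndIf
\If{$v$ is a leaf} \Return the answer of the leaf oracle for $(v,t)$\EndIf
\State Let $2^L$ be the degree of $v$, and let $t_i=t/(2^iF)$ for $0\le i\le L$
\For{each of $\mu$ repetitions}
  \State $\widetilde D\gets\sum_w\Est(w,t_0)$, summing over all children $w$
  \For{$i=1,\dots,L$}
    \For{each of $2^{L-i}$ independent, uniformly random children $w$}
      \State $\widetilde D\gets\widetilde D+2^i\cdot\big(\Est(w,t_i)-\Est(w,t_{i-1})\big)$
    \EndFor
  \EndFor
\EndFor
\State Let $\widehat D$ be the pointwise median of the $\mu$ functions $\widetilde D$, with negative values raised to $0$
\State\Return the function with value $\Phi_J(\widehat D)$ on each dyadic interval $J$ of length $r(t)$\label{line:min}
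\end{algorithmic}
\end{algorithm}

\begin{lemma}[Multilevel Sampling Lemma]\label{lem:mlmc}
There is a number $H=(\log B)^{O(\log_BN)}$ with the following property. Suppose that a deterministic oracle returns a $t$-estimate of $A_v$ for every leaf $v$ and tolerance $t<2\ell$. Then Algorithm~\ref{alg:est}, called at the root $v$ with tolerance $t$, satisfies:
\begin{itemize}
\item \emph{Accuracy:} It returns a $t$-estimate of $A_v$.
\item \emph{Efficiency:} Apart from the oracle, it takes expected time $\Ot(1+Hn_v/t)$. The choice of oracle calls is independent of their answers. For each leaf, the reciprocals of the tolerances of its calls sum to at most $H/t$ in expectation.
\end{itemize}
\end{lemma}

\paragraph{Third Ingredient: Periodicity}
It remains to implement the oracle. If $X$ has small block periodicity, then most blocks lie in a few nearly periodic stretches, and one table of distances serves a whole stretch. A block is read in full only if a random sample exposes a deviation from the period. General strings are reduced to this case by cutting them at random breaks.

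\subsection{The Lower Bound}\label{sec:overview:lb}
The notation here and in Section~\ref{sec:lb} is independent of Section~\ref{sec:overview:alg}. Our strings consist of zeros, except for hidden \emph{combs}, that is, runs of equally spaced ones. A comb in $X$ and its translate in $Y$ ask the alignment to use a shift in a prescribed residue class. The hidden combs contain $\Theta(K)$ ones per string, so $Q$ queries find about $QK/n$ of them. We arrange that many combs must be found before anything is learned.

To this end we split a secret residue $a$ modulo $M$ into \emph{shares}, which are residues on a finer scale. All shares are consistent with one slightly perturbed copy $\theta$ of $a$. The perturbation hides $a$ from any $q$ shares, and yet few shares are consistent with a wrong residue. Let $\Delta=\lceil\log k\rceil$.

\begin{definition}[Sharing Gadget]\label{def:gadget}
A \emph{gadget} has positive integer parameters $b,q,C$, real parameters $\eta,\tau>0$, and a nonempty set of \emph{moduli} between $2$ and $C$. For each modulus $M$ it specifies $b$ pairs of a real $\rho_i$ and a modulus $M_i$. For each \emph{secret} $a\in\range0M$ it specifies a joint distribution of a real $\theta$ and $b$ \emph{shares} $a_i\in\range0{M_i}$. We require:
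\begin{itemize}
\item \emph{Size:} $b$ divides $C$, and $1/C\le\tau<1/2$, and $\tau/\eta\ge500\Delta bg$. Moreover, $C\le\rho_i\le(1+1/\Delta)C$ and $\rho_iM/M_i\in\Int$.
\item \emph{Completeness:} Always $|\theta-a|\le\eta$, and each $\rho_i\theta$ is within $\eta$ of $a_i+M_i\Int$.
\item \emph{Soundness:} Let $a'\in\Int$ and $|\theta'-a'|\le\tau$. If $\rho_i\theta'$ is within $\tau$ of $a_i+M_i\Int$ for more than $b/(2\Delta)$ indices $i$, then $a'\equiv a\pmod M$.
\item \emph{Privacy:} The joint distribution of any $q$ shares does not depend on $a$.
\end{itemize}
\end{definition}

\begin{lemma}[Two Gadgets]\label{lem:gadgets}
For large $k$ there is a gadget with $q=1$ and $C=(g\log k)^{O(1)}$. If $\log g\ge(\log\log k)^{1+\eps}$, there is also a gadget with $q=(\log g)^{\Omega(1)}$ and $C=g^{O(1)}$.
\end{lemma}

Sharing the shares recursively multiplies the number of combs that have to be found by $q+1$ on each level, and there is room for $\Theta(\log_Ck)$ levels.

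\begin{lemma}[From Gadgets to Strings]\label{lem:gadget-lb}
Let $k$ be large, let $n\ge K^3$, and suppose that there is a gadget with $C\le k^{1/3}$. Then $(k,K)$-gap edit distance on binary strings requires $\Omega((q+1)^d\cdot n/K)$ queries, where $d=\lfloor\frac13\log_Ck\rfloor$.
\end{lemma}

\section{Our Algorithm in Detail}\label{sec:alg}

\subsection{Some Facts about the Sparse Tree Distance}

\begin{lemma}[Regularity]\label{lem:regular}
Every function $A_v$ is regular. If $v$ is internal, $J$ is dyadic with $|J|\le R$, and $s\in J\cap S$, then $\Phi_J(D_v)\le A_v(s)\le\Phi_J(D_v)+\Lambda|J|$.
\end{lemma}
\begin{proof}
We use induction and assume that the children of $v$ are regular. An interval $I\ni s$ either contains $J$, or is contained in $J$ and then has $G(I)\subseteq J^+$. This gives the first inequality.

For the second, every $I\supseteq J$ is an option in the definition of $A_v(s)$, so it suffices to show $A_v(s)\le D_v(s')+\Lambda|J|$ for $s'\in J^+$. If $|J|<1$, then $s'=s$. Otherwise round $s'$ down to a point $s''\in G(J)$. The two points share a dyadic interval of length $|J|/(4B)$, so $D_v(s'')\le D_v(s')+\Lambda|J|/4$. The option $I=J$ now yields $A_v(s)\le4|J|+\Lambda|J|/4+D_v(s')$, as required.

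The two inequalities imply regularity for $|J|\le R$. A longer dyadic interval meets $S$ inside a dyadic interval of length $R$.
\end{proof}

Now let $X,Y$ have equal length, and let the leaves partition their positions. We extend both strings in both directions by a new symbol $\bot$. Write $X_v$ for the part of $X$ below $v$, and $Y_{v,s}$ for the corresponding part of $Y$ shifted by $s$. Put $e_v(s)=\min(\ED(X_v,Y_{v,s}),K)$.

\begin{lemma}[Equivalence with Edit Distance]\label{lem:equiv}
Suppose that $e_v\le A_v\le\Lambda e_v/2$ at every leaf, and let $A$ be the value of the root function at shift $0$. Then $A\ge\min(\ED(X,Y),K)$. If $\ED(X,Y)<2R$, then also $A\le\Lambda(1+Bd)\ED(X,Y)$.
\end{lemma}
\begin{proof}
We show $A_v\ge e_v$ by induction. Subadditivity gives $D_v\ge e_v$. For $s\in I$ and $s'\in G(I)$ we have $e_v(s)\le e_v(s')+2|s-s'|\le D_v(s')+4|I|$.

For the upper bound, cut an optimal alignment at the block boundaries. Let $\sigma_v\in S$ be its shift at the left end of $v$, which is $0$ for the root, and let $c_v$ be its cost inside $v$. Then $c_v=\sum_wc_w$, and $|\sigma_w-\sigma_v|\le c_v$ for each child $w$. We claim that at height $h$,
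\[
  A_v(s)\le\Lambda\big(|s-\sigma_v|+(1+Bh)c_v\big).
\]
At a leaf this follows from $e_v(s)\le2c_v+2|s-\sigma_v|$. At an internal node, induction gives
\[
  D_v(s')\le\Lambda\big(B|s'-\sigma_v|+(1+Bh)c_v\big)\qquad\text{for all }s'\in S.
\]
This settles the case $s=\sigma_v$. Otherwise take $I\ni s$ with $|s-\sigma_v|\le|I|<2|s-\sigma_v|$. Then $\sigma_v\in I^+$, so some $s'\in G(I)$ is within $|I|/(4B)$ of $\sigma_v$. The claim follows from $4|I|+\Lambda|I|/4\le\Lambda|I|/2\le\Lambda|s-\sigma_v|$.
\end{proof}

\subsection{Proof of the Multilevel Sampling Lemma}

\paragraph{Accuracy}
Line~\ref{line:trivial} is correct since $A_v\le2n_v\le t$ implies $A_v^2\le tA_v$. So consider an internal node, and assume that all recursive calls return estimates. We proceed in three steps.

\emph{The sum.} Fix a shift and omit it from the notation. By telescoping, $\Ex\widetilde D=\sum_w\Ex[\Est(w,t_L)]$. By Cauchy--Schwarz, the bias of $\widetilde D$ is at most
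\[
  \sum_w\sqrt{t_LA_w}\le\sqrt{2^Lt_LD_v}=\sqrt{t_0D_v}.
\]
The initial sum has variance at most $t_0D_v$. The difference of the two calls for a child $w$ has second moment at most $2(t_i+t_{i-1})A_w=6t_iA_w$. Hence the corrections with index $i$ have total variance at most $4^i\cdot2^{L-i}\cdot2^{-L}\sum_w6t_iA_w=6t_0D_v$. Altogether,
\[
  \Ex(\widetilde D-D_v)^2\le(2+6L)\,t_0D_v\le\sigma D_v,\qquad\text{where }\sigma=t/128.
\]
A single repetition thus errs by more than $x\sqrt{\sigma D_v}$ with probability at most $x^{-2}$. If the median does so, then at least half of the repetitions do, and therefore
\begin{equation}\label{eq:tail}
  \Pr\big[\,|\widehat D-D_v|>x\sqrt{\sigma D_v}\,\big]\le(2/x)^\mu.
\end{equation}

\emph{The minimum.} Fix an interval $J$ of length $r(t)$, and put $\Phi=\Phi_J(D_v)$ and $\widehat\Phi=\Phi_J(\widehat D)$. The function $\widehat D$ is constant on dyadic intervals of length $r(t_L)$, which we call \emph{cells}. The set $J^+$ consists of the shifts in at most $3BF$ cells. In each of them, fix a shift that minimizes $D_v$. Adding the grid points, we obtain a fixed list of $O(BF+B\log N)=\poly(B)$ pairs $(s_j,c_j)$ with $c_j\ge0$ such that
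\[
  \Phi=\min_j\big(D_v(s_j)+c_j\big),\qquad\widehat\Phi=\min_j\big(\widehat D(s_j)+c_j\big).
\]
We choose $\mu\ge4$ so that $2^\mu$ bounds the length of such a list.

Suppose that the error at every $s_j$ is at most $x\sqrt{\sigma D_v(s_j)}$. We claim that $|\widehat\Phi-\Phi|\le x\sqrt{\sigma\Phi}$. The upper bound on $\widehat\Phi$ follows by looking at the minimizer for $\Phi$. If $\Phi\le x^2\sigma$, the lower bound follows from $\widehat\Phi\ge0$. Otherwise, put $z_j=D_v(s_j)+c_j\ge\Phi$. Since $z\mapsto z-x\sqrt{\sigma z}$ is increasing for $z\ge x^2\sigma$, we get
\[
  \widehat D(s_j)+c_j\ge z_j-x\sqrt{\sigma z_j}\ge\Phi-x\sqrt{\sigma\Phi}.
\]
This proves the claim. By~\eqref{eq:tail} and a union bound, $\Pr[|\widehat\Phi-\Phi|>x\sqrt{\sigma\Phi}]\le(4/x)^4$ for $x\ge4$. Integrating the tail gives $\Ex(\widehat\Phi-\Phi)^2\le32\sigma\Phi=t\Phi/4$.

\emph{The rounding.} For $s\in J\cap S$, Lemma~\ref{lem:regular} gives $0\le A_v(s)-\Phi\le\min(A_v(s),t/4)$. Hence $(A_v(s)-\Phi)^2\le tA_v(s)/4$, and
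\[
  \Ex\big(\widehat\Phi-A_v(s)\big)^2\le2\cdot t\Phi/4+2\cdot tA_v(s)/4\le tA_v(s).
\]

\paragraph{Efficiency}
The recursive calls never depend on returned values. Give a call with tolerance $t$ the \emph{weight} $1/t$. The calls that it makes to any one child have expected total weight at most
\[
  \mu\Big(\frac1{t_0}+\sum_{i=1}^L2^{-i}\Big(\frac1{t_i}+\frac1{t_{i-1}}\Big)\Big)\le\frac{\mu F(1+2\log B)}t=\frac{O(\log^3B)}t.
\]
So the expected total weight at any node is at most $H=(\log B)^{O(d)}$ times the weight of the root call.

Call $(v,t)$ \emph{trivial} if it stops in Line~\ref{line:trivial}. Siblings have equal size, so we can skip all trivial calls with a given tolerance at once. We store a function by one value per interval on which it is known to be constant. A nontrivial call $(v,t)$ has $\Ot(1+RB/t)$ cells. For each length $|I|$, a cell meets at most three sets $I^+$, so Line~\ref{line:min} takes time $\Ot(1+RB/t)$, as do the medians. Adding the result into the parent's array takes the same time, and we charge this to the child. Since $t<2n_v$ and $RB\le n_v$, the call is charged $\Ot(n_v/t)$. Summing over the nodes on each of the $d+1$ levels gives the claimed bound.\qed

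\subsection{Strings with Small Block Periodicity}

A \emph{table} for a leaf $v$ is an array $a$ with $e_v(s)\le a(s)\le\gamma e_v(s)$ for all $s\in S$.

\begin{lemma}[Tables]\label{lem:table}
For some $\gamma=\Ot(1)$, a table can be computed in time $O(R(\ell+K^2))$. If $\ell\le N^3$, it can also be computed in expected time $\Ot(\ell N^\delta)$ with error probability $N^{-30}$.
\end{lemma}
\begin{proof}
For the first bound, run the algorithm of~\cite{LV88} once per shift. For the second, use the dynamic algorithm with $b=\lceil\log^{c'/\delta}N\rceil$ for a large constant $c'$, and with length bound $\max(\ell+1,b)$. Its approximation factor is $\Ot(1)$ and its update time is $\Ot(N^\delta)$. Insert $X_v$ and $Y_{v,-R}$, and slide the second string through all shifts. This takes $O(\ell)$ edits. Take medians over $O(\log N)$ runs, scale the results so that they are upper bounds, and cap them at $K$.
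\end{proof}

From now on, $\Lambda$ is the least power of two with $\Lambda\ge64\gamma$.

\begin{lemma}[Block-Periodic Case]\label{lem:core}
There is a number $g_0=\Ot(B)$ with the following property. Let $k\ge0$ and $p,b,K\ge1$ be integers with $k\le p\le2N$, $k\le b\le N^6$ and $g_0k\le K\le N$. There is an algorithm that, on strings $X,Y$ with $|X|=n$, runs in time $\Ot(H)\cdot(n/K+bpBN^\delta)$ and, with probability at least $2/3$,
\begin{itemize}
\item reports \Close{} if $\ED(X,Y)\le k$ and $\BP_p(X)\le b$, and
\item reports \Far{} if $\ED(X,Y)\ge K$.
\end{itemize}
\end{lemma}
\begin{proof}
If the lengths differ by more than $k$, report \Far. Otherwise truncate the longer string. It now suffices to distinguish distance at most $2k$ from distance at least $K/2$.

Let $R$ be the least power of two above $p$, and let $\ell=\max(RB,\lceil n/N^{10}\rceil)$. Pad both strings with $\bot$ until the number of blocks is a power of two, which is at most $2N^{10}$. Build the tree on these blocks, with degree $B$ everywhere except possibly at the root. Either $\ell=RB\le N^3$, or $n>N^{10}$ and $\ell\le2n/N^{10}$. In both cases Lemma~\ref{lem:table} computes a table in expected time
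\[
  T=\Ot(pBN^\delta+n/N^7).
\]
All tests below have error probability $N^{-30}$, so with probability $1-o(1)$ all tests and tables are correct.

\emph{Finding stretches.} Let $Z$ be the string of pairs $Z[i]=(X[i],Y[i])$. The \emph{window} of an interval of blocks is its range of positions, extended by $R$ on each side. Starting with the interval of all blocks, apply the Periodicity Test with tolerance $K$ to the window in $Z$. If it returns a period, call the interval a \emph{stretch}. Otherwise halve the interval and recurse, or call it \emph{irregular} if it is a single block.

Repeating the period of a stretch defines \emph{ideal} strings $X^*,Y^*$, with capped distances $e^*_v$. A \emph{defect} is a position in the window at which $Z$ differs from the ideal strings. A stretch has at most $K$ defects. For any two blocks $u,v$ of a stretch we have $e^*_v\le2e^*_u$. Indeed, since the period is at most $\ell$, block $v$ is a concatenation of two fragments, each contained in a translate of $u$ by a multiple of the period. We compute one table for the ideal strings at the first block of the stretch, and double it. The resulting \emph{stretch table} lies between $e^*_v$ and $4\gamma e^*_v$ for every block $v$ of the stretch.

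\emph{The leaf functions.} For a block $v$ and a power of two $t$ with $1\le t\le\min(\ell,K)$, define an array $a_{v,t}$ as follows. If $v$ lies in a stretch, and the Equality Test with tolerance $t/\Lambda$ finds no defect in the window of $v$, take the stretch table. Otherwise take a table of $v$ itself.

For $s\in S$, let $s'$ be the smallest shift in the dyadic interval of length $t/\Lambda$ that contains $s$. Each defect, and each unit of $|s-s'|$, changes the distance by at most two. Thus
\[
  e_v(s)-4t/\Lambda\le a_{v,t}(s')\le4\gamma\big(e_v(s)+4t/\Lambda\big).
\]
Say that $t$ is \emph{flagged} at $s$ if $a_{v,t}(s')\ge t/2$. Then $e_v(s)\ge t$ implies that $t$ is flagged, which in turn implies $e_v(s)\ge t/(16\gamma)$. Let $A_v(s)$ be twice the largest flagged $t$, or $0$ if there is none. We obtain $e_v\le A_v\le\Lambda e_v/2$ and $A_v\le2\ell$. Within a dyadic interval $J$, the flags of all $t\ge\Lambda|J|$ agree, so $A_v$ is regular.

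The oracle answers $(v,t)$ by applying the same rule to the thresholds $t'\ge t$ only. The answer is constant on dyadic intervals of length $t/\Lambda$. It either equals $A_v(s)$, or it is $0$ while $A_v(s)\le t$. Hence it is a $t$-estimate. We regard the random bits of all tests and tables as fixed in advance, and we compute each result when it is first needed and store it. Conditioned on these bits, the leaf functions are fixed and the oracle is deterministic.

\emph{The decision.} Run Algorithm~\ref{alg:est} with a tolerance $t\in(K/400,K/200]$, and report \Far{} if and only if its value at shift $0$ is at least $K/4$. Choose $g_0\ge16\Lambda(1+Bd)$. By Lemma~\ref{lem:equiv}, the true value $A$ is at most $K/8$ in the close case and at least $K/2$ in the far case. The mean squared error is at most $tA$, so by Markov's inequality we err with probability at most $8t/K\le0.04$.

\emph{Running time.} Assume the close case and $\BP_p(X)\le b$, and condition on correct Periodicity Tests. Partition the extended string $X$ into $b+2$ parts that are $p$-periodic, and fix an optimal alignment. Consider a window that, even after extending it by $k$ on each side, lies within one part and contains no edit. On this window $X$ and $Y$ have a common period length, so $Z$ is $p$-periodic. Each edit and each boundary between parts spoils $O(1)$ intervals per level of the halving. So there are $\Ot(b)$ stretches and irregular blocks. Finding them and computing their tables takes time $\Ot(n/K+bT)$.

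Apart from tables, an oracle call $(v,t)$ takes time $\Ot(\ell/t)$. If the window of a block $v$ in a stretch has $h_v$ defects, the call finds one with probability $\Ot(h_v/t)$. Since $\sum_vh_v=\Ot(bK)$, Lemma~\ref{lem:mlmc} shows that only $\Ot(bH)$ further tables are needed in expectation. The expected total time is thus
\[
  \Ot(H)\cdot(n/K+bT)=\Ot(H)\cdot(n/K+bpBN^\delta),
\]
where we used $b\le N^6$. We abort and report \Far{} once the time exceeds $100$ times this bound.
\end{proof}

\subsection{Putting the Pieces Together}\label{sec:assemble}
Let $\lambda=4000\log^2N$. In the next lemma the strings may have different lengths, and $n=|X|$.

\begin{lemma}[General Case]\label{lem:general}
Fix an integer $j\ge0$. If $0\le k<N^{j\delta}$ and $\max(1,\lambda^jg_0k)\le K\le N$, then the $(k,K)$-gap problem can be solved in time $\Ot(H)\cdot(1+n/K+kKBN^{2\delta})$.
\end{lemma}
\begin{proof}
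For $k=0$, compare the lengths and run the Equality Test. This never rejects equal strings, and it covers the case $j=0$. Now let $k\ge1$ and assume the lemma for $j-1$. Put $p=2k$ and $b=2\beta+4$, where $\beta=\lceil K\ln(200N)\rceil$. The algorithm has two steps.
\begin{enumerate}
\item \emph{Splitting.} Sample each multiple $i$ of $p$ with probability $1/K$. If $i$ is a $p$-break of $X$, look for an occurrence of $X\range i{i+3p}$ in $Y$ that starts within distance $k$ of $i$. There is at most one, as two would make this string $p$-periodic. Cut $X$ at $i$, and cut $Y$ where the occurrence starts. Report \Far{} if an occurrence is missing or if the cuts in $Y$ are out of order. This step yields \emph{pieces} $(X_i,Y_i)$ with distances $E_i$, and it takes expected time $O(1+n/K)$.
\item \emph{Testing pieces.} For each power of two $1\le K'\le K$, put $\kappa=\lambda kK'/K$ and sample each piece with probability $\min(1,10K'\log N/K)$. On a sampled piece, recursively solve the $(k',K')$-gap problem for $k'=0,1,2,4,\dots$ as long as $k'\le\min(kN^{-\delta},\kappa)$, and stop at the first answer \Close. If there is none, apply Lemma~\ref{lem:core} with thresholds $\lfloor\min(k,\kappa)\rfloor$ and $K'$, and with $p$ and $b$ as above. If this also answers \Far, report \Far.
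\end{enumerate}
If neither step reports \Far, report \Close. Since $K'/\kappa\ge\lambda^{j-1}g_0$, all calls meet their preconditions. We amplify each call to error probability $N^{-3}$.

\emph{The far case.} By subadditivity, $\sum_i\min(E_i,K)\ge K$. An integer $x\ge0$ is at most the sum of the powers of two between $1$ and $x$. So for some $K'$, at least $K/(2K'\log N)$ pieces have $E_i\ge K'$. One of them is sampled with probability at least $1-e^{-5}$, and then with probability $1-o(1)$ all calls on it answer \Far.

\emph{The close case.} Fix an optimal alignment. Each of the following events has probability at least $0.99$, the later ones conditioned on the earlier ones, except that the first two are bounded separately.
\begin{itemize}
\item No sampled window $X\range i{i+3p}$ contains an edit, since at most $3k$ windows do and $K\ge300k$. Then all cuts lie on the alignment, and $\sum_iE_i\le k$.
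\item On either side of every edit, the $\beta$ nearest breaks include a sampled one, if that many exist. Indeed, this fails with probability at most $2ke^{-\beta/K}$. By Lemma~\ref{lem:breaks}, every piece with $E_i>0$ then has $\BP_p(X_i)\le b$.
\item Every piece sampled for a value $K'$ has $E_i\le\kappa/2$. Indeed, at most $2k/\kappa$ pieces violate this, so the expected number of sampled violators, over all $K'$, is at most $(\log N+1)\cdot20\log N/\lambda\le0.01$.
\item All $O(k\log^2N)$ calls on pieces with $E_i>0$ are correct.
\end{itemize}
Pieces with $E_i=0$ are always accepted by their first call. So under these events every sampled piece is accepted, at the latest by Lemma~\ref{lem:core}.

It remains to bound the time under the same events. The recursive calls on a piece have $k'\le2E_i$, so the products $k'K'$ sum to $O(kK)$ over all calls. Lemma~\ref{lem:core} is reached only if $E_i>kN^{-\delta}/2$, which holds for at most $2N^\delta$ pieces. Its additive terms therefore total $\Ot(H)\cdot kKBN^{2\delta}$. By the choice of sampling probabilities, the terms $1+|X_i|/K'$ sum to $\Ot(1+n/K)$ in expectation. By Markov's inequality, we may abort with answer \Far{} at a large constant multiple of the resulting bound.
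\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $\eps<1$. We may also assume that $K$ is large, since otherwise the algorithm of~\cite{LV88} suffices. Set $N=K$, $\delta=\eps/4$ and $j=\lceil1/\delta\rceil$, and let $B$ be the largest power of two that is at most $\min(\sqrt g,K^\delta)$. If $c$ is large enough, then $B\ge\log N$ and $g\ge\lambda^jg_0$. Lemma~\ref{lem:general} gives running time $\Ot(H)\cdot(n/K+kK^{1+3\delta})$.

Since $g\le K$, we have $\log B=\Theta(\log g)$, and so $H=(\log g)^{O(\log_gK)}=K^{o(1)}$. Finally, $\log K\le(\log g)^{\log_gK}$, so the polylogarithmic factors are absorbed.
\end{proof}

\section{The Lower Bound in Detail}\label{sec:lb}

\subsection{The Two Gadgets}
We prove Lemma~\ref{lem:gadgets}. Say that an index $i$ \emph{passes} if $\rho_i\theta'$ is within $\tau$ of $a_i+M_i\Int$.

\paragraph{Sharing along a Line}
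Let $b=2\Delta$ and $I=b\Delta$, and index the shares by $i\in\range I{I+b}$. The only modulus is a prime $P\in(2I,4I]$. Set
\[
  W=2000P^2\Delta b\lceil g\rceil,\qquad C=IW,\qquad\rho_i=1+iW,\qquad\eta=P/W,\qquad\tau=1/(4P).
\]
The size conditions hold, and $C=(g\log k)^{O(1)}$. To share $a$, pick a uniform $x\in\range0P$ and let
\[
  \theta=a+x/W,\qquad a_i=(a+ix)\bmod P.
\]
Each share is uniform, so privacy holds with $q=1$. Completeness follows from $\rho_i\theta=a+ix+iWa+x/W$, because $P$ divides $W$.

For soundness, suppose that two indices $i\ne i'$ pass. We have $i'\rho_i-i\rho_{i'}=i'-i$ and $i'a_i-ia_{i'}\equiv(i'-i)a\pmod P$. Hence the integer $(i'-i)(a'-a)$ is within $(i+i'+|i'-i|)\tau<1$ of a multiple of $P$. It follows that $a'\equiv a\pmod P$.

\paragraph{Sharing by Chinese Remainders}
Let $r$ be the least multiple of $8$ with $Q:=r^{r/8}\ge g^4$. Put $t=\lceil\log(2\Delta)\rceil$ and $q=\lfloor r/(24t)\rfloor$. Then $r=\Theta(\log g/\log\log g)$ and $t=O((\log g)^{1/(1+\eps)})$, so $q=(\log g)^{\Omega(1)}$. In particular, $t\le r/24$.

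Fix $r$ primes in $[r,r^2]$. The moduli are the products of $t$ distinct ones among them, so they are at most $r^{2t}\le r^{r/12}$. Given a modulus $M$, let $\Pi$ be the product of the $r-t$ primes that do not divide $M$. Let $M_1,\dots,M_b$ be all moduli that divide $\Pi$. Thus $q\le b=\binom{r-t}t\le r^t\le Q^{1/3}$. Set
\[
  C=b\Delta r^{2r},\qquad\eta=Q/C,\qquad\tau=Q^2/C.
\]
Let every $\rho_i$ be equal to $\rho$, the least element of $\Pi/M+\Pi\Int$ that is at least $C$. Then $\rho M$ is an integer that is divisible by $\Pi$ and coprime to $M$. The size conditions hold, since $\Pi\le C/\Delta$ and $\tau/\eta=Q\ge bg^{8/3}\ge500\Delta bg$ for large $k$. Also $C=g^{O(1)}$.

To share $a$, draw for every set $T$ of $q$ indices an independent uniform $z_T\in\range0{\prod_{i\in T}M_i}$, and let
\[
  y=\lceil\rho a\rceil+\sum_Tz_T,\qquad\theta=y/\rho,\qquad a_i=y\bmod M_i.
\]
The summand $z_T$ makes $y$ uniform modulo $\prod_{i\in T}M_i$, which proves privacy. Since $\sum_Tz_T<b^qr^{2tq}\le Q$, we have $0\le y-\rho a\le Q$, which proves completeness.

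For soundness, let $y'$ be an integer nearest to $\rho\theta'$. If $i$ passes, then $M_i$ divides $y'-y$. Suppose that more than $b/(2\Delta)\ge2^{-t}b$ indices pass. Then more than half of the primes in $\Pi$ divide $y'-y$, because $\binom xt\le2^{-t}\binom{r-t}t$ for $x\le(r-t)/2$. The product of these primes is at least $r^{(r-t)/2}\ge r^{23r/48}$, and it divides the integer
\[
  E=M(y'-y)-\rho M(a'-a).
\]
On the other hand,
\[
  |E|\le M\big(|y'-\rho a'|+|y-\rho a|\big)\le M\big(\tfrac12+2Q^2+Q\big)\le4r^{r/3}<r^{23r/48}.
\]
So $E=0$. Then $M$ divides $\rho M\cdot(a'-a)$, and hence $a'\equiv a\pmod M$.\qed

\subsection{Constraints and Walks}
For the rest of the section, fix a gadget and let $d$ be as in Lemma~\ref{lem:gadget-lb}. Put $m=C^d\le k^{1/3}$, and note that $1\le d\le\Delta$ and $m\ge C\ge4$.

A \emph{constraint} is a set $\phi+\mu\Int$ of reals, with $0\le\phi<\mu$, together with an integer \emph{weight} $\omega$. A \emph{walk} assigns a real position to each constraint of a sequence. Its \emph{variation} is the sum of the distances between consecutive positions. Its \emph{cost} is the variation plus the weights of all constraints that do not contain their position.

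A \emph{block} is a sequence of constraints that is generated from a height $j$, a unit $u$, a modulus $M$ and a secret $a$. Its \emph{valid points} are $u(a+M\Int)$.
\begin{itemize}
\item A block of height $0$ is a \emph{leaf}. It consists of the single constraint $u(a+M\Int)$, with weight $1$.
\item A block of height $j>0$ starts with the \emph{anchor} $u\Int$, with weight $C^j$. We then draw $\theta$ and shares for $a$, and append $C/b$ consecutive \emph{groups} of $b$ children each. The $i$-th child of every group has height $j-1$, unit $u/\rho_i$, modulus $M_i$ and secret $a_i$. Given the shares, all children are generated independently.
\end{itemize}
The \emph{root} has height $d$, unit $3bm/\tau$, an arbitrary modulus, and secret $0$ or $1$. There are $m$ leaves and at most $2m$ constraints. Units and moduli do not depend on any secret. Since $(1+1/\Delta)^d<3$, a unit $u$ at height $j$ satisfies
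\begin{equation}\label{eq:unit}
  bC^j/\tau\le u\le3bC^j/\tau\le3C^{j+2}.
\end{equation}

\begin{lemma}[Walks]\label{lem:walks}
If the root secret is $0$, some walk satisfies all constraints, starts at $0$, and has variation at most $m/(20g)$ even if we add a final return to $0$. If the root secret is $1$, then for every walk, the cost plus the absolute value of the first position is at least $m/2$.
\end{lemma}
\begin{proof}
Let the root secret be $0$. We choose a valid point $x_v$ for each block $v$, starting with $0$ at the root. If $x_v=u_v(a+My)$, put $z_v=u_v(\theta+My)$, which is within $\eta u_v$ of $x_v$. Measured in the unit of the $i$-th child $v'$ of a group, $z_v$ equals $\rho_i\theta+\rho_iMy$. As $\rho_iM\in M_i\Int$, completeness provides a valid point $x_{v'}$ within $\eta u_{v'}$ of $z_v$.

Place the first constraint of each block $v$ at $x_v$. This satisfies all constraints. The variation is at most the length of the tour that moves between $x_v$ and the points of its children through $z_v$. By~\eqref{eq:unit}, that length is at most
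\[
  4\eta\sum_vu_v\le12(d+1)\,bm\,\eta/\tau\le m/(20g).
\]

For the second statement, let $\alpha=1-1/(2\Delta)$. Call a walk on a block of height $j$ \emph{cheap} if its cost is below $(\alpha C)^j$. We show by induction that a cheap walk starts at a valid point. This is clear for leaves. For $j>0$, a cheap walk satisfies the anchor, so it starts at $ua'$ for an integer $a'$. It stays within $C^j\le\tau u$ of that point. On some group its cost is below $\alpha^jbC^{j-1}$. Let $u\theta'$ be its first position in this group, so that $|\theta'-a'|\le\tau$.

The walk is cheap on more than $(1-\alpha)b=b/(2\Delta)$ children of the group. By induction it enters each of them at a valid point. By~\eqref{eq:unit}, this point is within $bC^{j-1}\le\tau u/\rho_i$ of $u\theta'$. Soundness now gives $a'\equiv a\pmod M$, which completes the induction.

At the root, $(\alpha C)^d\ge m/2$. If the secret is $1$, all valid points have absolute value at least $m$.
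\end{proof}

\begin{lemma}[Recursive Privacy]\label{lem:privacy}
An algorithm that adaptively reads the secrets of fewer than $(q+1)^d$ leaves has the same output distribution for both root secrets.
\end{lemma}
\begin{proof}
We first show that in a block of height $j$, the secrets of any fixed set of fewer than $(q+1)^j$ leaves have a distribution that does not depend on the secret of the block. For $j=0$ the set is empty. For $j>0$, at most $q$ children contain $(q+1)^{j-1}$ or more leaves of the set. By induction, the leaves in all other children are independent of the shares. So the distribution depends on at most $q$ shares, and privacy applies.

Now fix the random bits of the algorithm. A given transcript occurs exactly if one fixed set of fewer than $(q+1)^d$ leaves has given secrets. Its probability therefore does not depend on the root secret.
\end{proof}

\subsection{From Constraints to Strings}
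Let $w=\lceil8K/m\rceil\le9K/m$ and $L=\lfloor n/(2m)\rfloor$. Each constraint $(\phi+\mu\Int,\omega)$ receives a \emph{slot}, which occupies the same positions in $X$ and $Y$. The slots are arranged in the order of the constraints, and each begins and ends with at least $K$ zeros. In $X$ the slot contains $w\omega$ ones, at the positions
\[
  o+i\lfloor w\mu\rfloor\qquad(0\le i<w\omega).
\]
In $Y$ these ones are translated by $\lfloor w\phi\rfloor$. All other characters are zero. For an anchor, the \emph{offset} $o$ is fixed. For a leaf, it is chosen independently and uniformly among $L$ consecutive positions.

Apart from this freedom, a slot needs at most $w^2\omega\mu+2K+1$ positions. By~\eqref{eq:unit} these lengths sum to $O(w^2m^2C^2+Km)=O(K^{8/3})\le n/2$. So everything fits, and we enlarge the last slot to reach length $n$. The layout and the contents of the anchor slots are the same for all outcomes.

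For a constraint $c$ and an integer $y_c$, we will compare the position $x_c=\phi+y_c\mu$ with the shift $s_c=\lfloor w\phi\rfloor+y_c\lfloor w\mu\rfloor$. They satisfy $|s_c-wx_c|\le|y_c|+1$.

\begin{lemma}[Distances]\label{lem:dist}
If the root secret is $0$, then $\ED(X,Y)\le k$. If it is $1$, then $\ED(X,Y)\ge K$.
\end{lemma}
\begin{proof}
For secret $0$, take the walk from Lemma~\ref{lem:walks}. Since $\mu\ge1$ and $|x_c|\le m/20$, we have $|y_c|+1\le m$ and $|s_c|\le K$. Compare each slot of $X$ with the window of $Y$ at shift $s_c$, reading zeros beyond the ends. This window contains no ones from other slots, so there are at most $2|y_c|$ mismatches. In total there are at most $4m^2$. Turning $Y$ into the concatenation of these windows costs at most the variation of the sequence $0,(s_c)_c,0$, which is at most $wm/(20g)+4m^2$. Hence $\ED(X,Y)\le9k/20+8m^2\le k$.

For secret $1$, suppose that some alignment has cost below $K$. It never matches ones from different slots. Whenever it matches some one in the slot of $c$, select one such match. Its shift has the form $s_c$, and $|s_c|<K$ gives $|y_c|+1\le2K/w+3\le m$. Place the walk at $x_c$ for these constraints. For all other constraints, keep the previous position, which is initially $0$.

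A violated constraint of weight $\omega$ forces $w\omega$ edits, so the violated weights sum to less than $K/w$. The selected shifts, preceded by $0$, have variation below $K$. So the cost of the walk plus the absolute value of its first position is below $(2K+4m^2)/w\le3K/w<m/2$. This contradicts Lemma~\ref{lem:walks}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget-lb}]
Let $\pi=2w/L=O(K/n)$. We simulate an algorithm that makes $Q$ queries to the strings by one that reads few leaf secrets. Queries to anchor slots are answered directly. To \emph{open} a leaf means to read its secret and to draw its offset, after which all queries to its slot can be answered.

We maintain the invariant that, given all secrets and the history, the offsets of the unopened leaves are independent, and each is uniform on the set $O$ of offsets that are consistent with the earlier answers. These answers are all zero. Consider a query to an unopened leaf. If the leaf has already received more than $1/\pi$ queries, open it with a uniform offset from $O$.

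Otherwise $|O|\ge L/2$, because each earlier query excluded at most $w$ offsets. Let $O_1\subseteq O$ be the set of offsets for which the new query would return one, so that $|O_1|/|O|\le\pi$. With probability $1-\pi$, answer zero without reading anything. With probability $\pi$, open the leaf. In that case draw its offset uniformly from $O_1$ with probability $|O_1|/(\pi|O|)$, and uniformly from $O\setminus O_1$ otherwise. The answer is one with probability exactly $|O_1|/|O|$, and given a zero the offset is uniform on $O\setminus O_1$. So the simulation is exact and the invariant is preserved.

The expected number of opened leaves is at most $2\pi Q$. Suppose that $Q\le(q+1)^d/(20\pi)$, and abort just before opening the $(q+1)^d$-th leaf. By Markov's inequality this happens with probability at most $0.1$. By Lemma~\ref{lem:privacy}, the truncated simulation has the same output distribution for both root secrets. Hence the probabilities that the algorithm reports \Close{} in the two cases differ by at most $0.1$. By Lemma~\ref{lem:dist}, it does not solve the gap problem.
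\end{proof}

\subsection{The Lower Bound and the Corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $c_0$ is small enough, both gadgets of Lemma~\ref{lem:gadgets} have $C\le k^{1/3}$. Apply Lemma~\ref{lem:gadget-lb}. The first gadget has $q+1=2$ and $d=\Omega(\log k/\log(g\log k))$, which gives~(a). The second has $q=(\log g)^{\Omega(1)}$ and $d=\Omega(\log_gk)$, which gives~(b).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:tight}--\ref{cor:polylog}]
For Corollary~\ref{cor:tight}, note that $kK^{1+\eps}\le n/K$ and $\log K=\Theta(\log k)$.

For Corollary~\ref{cor:smallest}, let $x=\sqrt{\log k\log\log k}$ and $g=2^{ax}$ for a constant $a>0$. Let $n$ be at least a sufficiently large power of $k$. By Corollary~\ref{cor:tight}, the complexity is $(n/k)\cdot2^{-ax+\Theta(x/a)}$, where the constants in $\Theta$ do not depend on $a$. This is $\omega(n/k+\poly(k))$ when $a$ is small, and smaller gaps are only harder. When $a$ is large, Theorem~\ref{thm:upper} gives time $O(n/k+\poly(k))$ for all $n$.

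For Corollary~\ref{cor:polylog}, substitute a polylogarithmic gap into Theorem~\ref{thm:upper}, applied with $\eps/2$, and into Theorem~\ref{thm:lower}(a).
\end{proof}

\begin{thebibliography}{BCFN22b}
\bibitem[AB83]{AB83} C.~Asmuth and J.~Bloom. A modular approach to key safeguarding. \emph{IEEE Trans. Inf. Theory}, 29(2), 1983.
\bibitem[AKO10]{AKO10} A.~Andoni, R.~Krauthgamer, and K.~Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. In \emph{FOCS}, 2010. arXiv:1005.4033.
\bibitem[AN20]{AN20} A.~Andoni and N.~S. Nosatzki. Edit distance in near-linear time: it's a constant factor. In \emph{FOCS}, 2020.
\bibitem[BCFK24]{BCFK24} K.~Bringmann, A.~Cassis, N.~Fischer, and T.~Kociumaka. Faster sublinear-time edit distance. In \emph{SODA}, 2024. arXiv:2312.01759.
\bibitem[BCFN22a]{BCFN22a} K.~Bringmann, A.~Cassis, N.~Fischer, and V.~Nakos. Almost-optimal sublinear-time edit distance in the low distance regime. In \emph{STOC}, 2022. arXiv:2202.08066.
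\bibitem[BCFN22b]{BCFN22b} K.~Bringmann, A.~Cassis, N.~Fischer, and V.~Nakos. Improved sublinear-time edit distance for preprocessed strings. In \emph{ICALP}, 2022. arXiv:2204.14137.
\bibitem[BEK$^+$03]{BEK03} T.~Batu, F.~Erg\"un, J.~Kilian, A.~Magen, S.~Raskhodnikova, R.~Rubinfeld, and R.~Sami. A sublinear algorithm for weakly approximating edit distance. In \emph{STOC}, 2003.
\bibitem[BI15]{BI15} A.~Backurs and P.~Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). In \emph{STOC}, 2015.
\bibitem[Gil08]{Gil08} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Operations Research}, 56(3), 2008.
\bibitem[GKKS22]{GKKS22} E.~Goldenberg, T.~Kociumaka, R.~Krauthgamer, and B.~Saha. Gap edit distance via non-adaptive queries: simple and optimal. In \emph{FOCS}, 2022. arXiv:2111.12706.
\bibitem[GKS19]{GKS19} E.~Goldenberg, R.~Krauthgamer, and B.~Saha. Sublinear algorithms for gap edit distance. In \emph{FOCS}, 2019.
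\bibitem[GRS00]{GRS00} O.~Goldreich, D.~Ron, and M.~Sudan. Chinese remaindering with errors. \emph{IEEE Trans. Inf. Theory}, 46:1330--1338, 2000.
\bibitem[Hei01]{Hei01} S.~Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific Computing}, 2001.
\bibitem[KMP77]{KMP77} D.~E. Knuth, J.~H. Morris, and V.~R. Pratt. Fast pattern matching in strings. \emph{SIAM J. Comput.}, 6(2), 1977.
\bibitem[KMS23]{KMS23} T.~Kociumaka, A.~Mukherjee, and B.~Saha. Approximating edit distance in the fully dynamic model. In \emph{FOCS}, 2023. arXiv:2307.07175.
\bibitem[KS20]{KS20} T.~Kociumaka and B.~Saha. Sublinear-time algorithms for computing \& embedding gap edit distance. In \emph{FOCS}, 2020.
\bibitem[LV88]{LV88} G.~M. Landau and U.~Vishkin. Fast string matching with $k$ differences. \emph{J. Comput. Syst. Sci.}, 37(1), 1988.
\bibitem[Ope26a]{OAI26a} OpenAI. An almost-linear approximation scheme for edit distance. Preprint, github.com/openai/math, 2026.
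\bibitem[Ope26b]{OAI26b} OpenAI. Finite-circle obstructions, binary codes, and histogram embeddings for edit distance. Preprint, github.com/openai/math, 2026.
\bibitem[Sha79]{Sha79} A.~Shamir. How to share a secret. \emph{Commun. ACM}, 22(11), 1979.
\bibitem[SW23]{SW23} Y.~Syed and G.~Wang. Optimal randomized multilevel Monte Carlo for repeatedly nested expectations. arXiv:2301.04095, 2023.
\end{thebibliography}

\end{document}
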